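\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\DeclareMathOperator{\Dom}{Dom}

\title[Riesz transforms and the contraction principle]{Dimension free $L^p$ estimates for Riesz transforms via the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L_1,\ldots,L_d$ be strongly commuting generators of symmetric contraction semigroups. Wr\'obel proved, by means of an $H^\infty$ joint functional calculus, that the operators $L_r^{\sigma}(L_1+\cdots+L_d)^{-\sigma}$, $\sigma>0$, are bounded on $L^p$, $1<p<\infty$, uniformly in $d$. We give a short elementary proof. One application of Banach's fixed point theorem yields a weak type $(1,1)$ bound for $\sigma=1$. Interpolation and averaging give the rest. The semigroups need not be positive, and the generators need not be injective.
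\end{abstract}

\maketitle

\section{Introduction}

The $L^p$ norms of the classical Riesz transforms on $\mathbb{R}^d$ can be bounded independently of $d$, as Stein showed in \cite{Stein}. Estimates of this kind were later found for the Ornstein--Uhlenbeck operator by Meyer \cite{Meyer}, for products of abelian groups by Lust-Piquard \cite{LP}, and in many other settings.

A common source of such estimates for single Riesz transforms was identified by Wr\'obel \cite{Wr}. On a product space, with $L_r$ and $\delta_r$ acting in the $r$-th variable, one has
\[
\delta_r(L_1+\cdots+L_d)^{-1/2}=\big(\delta_rL_r^{-1/2}\big)\big(L_r^{1/2}(L_1+\cdots+L_d)^{-1/2}\big),
\]
and the first factor on the right is one-dimensional. The second factor is covered by the key theorem of that paper, \cite[Theorem 3.1]{Wr}. It says that if the $L_r$ generate commuting symmetric contraction semigroups, then
\begin{equation}\label{eq:goal}
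\|L_r^{\sigma}(L_1+\cdots+L_d)^{-\sigma}\|_{L^p\to L^p}\leq C_{p,\sigma},\qquad \sigma>0,\quad 1<p<\infty,
\end{equation}
uniformly in $d$. The proof in \cite{Wr} rests on two substantial results. One is the $H^\infty$ functional calculus for a single generator, due to Cowling \cite{Cow} and, with the optimal angle, to Carbonaro and Dragi\v{c}evi\'c \cite{CD}. The other is the joint calculus of Albrecht, Franks, and McIntosh \cite{AFM}. For $\sigma=1$ the joint calculus can be replaced by the Dore--Venni theorem \cite{DV}, and for convolution semigroups on $\mathbb{R}^n$ this case is accessible to martingale transforms, see \cite{BB}.

Another approach to dimension free bounds appeared recently. Ouyang, Spector, and Stockdale \cite{OSS} proved a weak type $(1,1)$ estimate for the vector of classical Riesz transforms by using an obstacle problem in place of the Calder\'on--Zygmund decomposition. On graphs, Wang \cite{Wang} solved the obstacle problem for non-negative data by a contraction mapping. Complex and vector valued decompositions were given by Ouhabaz \cite{Ouh} and He \cite{He}. The work closest to ours is that of Ba\~nuelos, Hormozi, and Volberg \cite{BHV}, who trace the method back to Br\'ezis and Strauss \cite{BS}. They show in \cite[Theorem 1.3]{BHV} that $T(T+S)^{-1}$ is of weak type $(1,1)$, with the sharp constant $1$, when $T$ and $S$ are strongly commuting self-adjoint \emph{sub-Markovian} generators. This implies \eqref{eq:goal} for $\sigma=1$ and positivity preserving semigroups. Their proof solves two regularized nonlinear equations, compares the solutions using positivity, and removes the regularization by a Cauchy estimate and weak compactness.

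The aim of this note is to prove \eqref{eq:goal} in full generality from the spectral theorem, Banach's fixed point theorem, and the simplest case of Marcinkiewicz interpolation; see Theorem \ref{thm:key}. The obstacle decomposition, and its construction as a fixed point of a truncation map, are taken from the papers above. We add three observations. First, the generators can be replaced by difference quotients before anything is decomposed, so that no limit is taken in a nonlinear problem. Second, a single pointwise inequality, integrated over two different sets, controls the good part, the exceptional set, and the nonlocal tail. This makes positivity and the second equation unnecessary. Third, for $0<\sigma<1$ the operator $T^\sigma(T+S)^{-\sigma}$ is an average of the operators $T(T+\theta S)^{-1}$, $0<\theta<1$. This follows from the scalar identity behind Balakrishnan's formula \cite{Bal}.

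The whole proof is contained in Sections \ref{sec:pre} and \ref{sec:key}. It gives neither the joint functional calculus used in \cite{Wr} nor the sharp weak type constant of \cite{BHV}. On the other hand, it does not need the assumption of \cite{Wr} that the $L_r$ be injective. Section \ref{sec:app} shows how this shortens two of the applications in \cite{Wr}.

\section{Preliminaries}\label{sec:pre}

Let $(X,\nu)$ be a $\sigma$-finite measure space. We write $L^p$ for the complex space $L^p(X,\nu)$, $\|\cdot\|_p$ for its norm, and $p'=p/(p-1)$. For an operator $N$ on $L^2$, the symbol $\|N\|_{p\to p}$ denotes the least $C$ such that $\|Nf\|_p\le C\|f\|_p$ for all $f\in L^p\cap L^2$.

Let $L=(L_1,\ldots,L_d)$ be non-negative self-adjoint operators on $L^2$ that commute strongly, that is, whose spectral projections commute. They have a joint spectral measure $E$ on $[0,\infty)^d$, and functions of $L$ are defined by $m(L)=\int m\,dE$; see \cite[Chapters 4 and 5]{Sch}. On bounded Borel functions the map $m\mapsto m(L)$ is a $*$-homomorphism, $\|m(L)\|_{2\to2}\le\sup|m|$, and bounded pointwise convergence of the functions implies strong convergence of the operators.

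Our only hypothesis is
\begin{equation}\tag{CTR}\label{CTR}
\|e^{-tL_r}\|_{1\to1}\le1,\qquad t>0,\quad r=1,\ldots,d.
\end{equation}
In \cite{Wr} contractivity is assumed for all $1\le p\le\infty$, together with $\ker L_r=\{0\}$. By $L_r^\sigma(L_1+\cdots+L_d)^{-\sigma}$ we mean $m(L)$ for
\[
m(\xi)=\Big(\frac{\xi_r}{\xi_1+\cdots+\xi_d}\Big)^{\sigma}.
\]
Here and below $0/0=0$. This convention plays no role when $L_r$ is injective.

We need the Marcinkiewicz theorem in the following form. Suppose that $N$ is a self-adjoint contraction on $L^2$ and that
\begin{equation}\label{eq:weak}
\nu\{|Nf|>\la\}\le \frac{4}{\la}\|f\|_1,\qquad f\in L^1\cap L^2,\quad\la>0.
\end{equation}
Then
\begin{equation}\label{eq:marc}
\|N\|_{p\to p}\le C_p,\qquad 1<p<\infty,
\end{equation}
where $C_p=\big(\frac{8p}{p-1}+\frac{4p}{2-p}\big)^{1/p}$ for $p<2$, $C_2=1$, and $C_p=C_{p'}$ for $p>2$. Indeed, splitting $f\in L^p\cap L^2$ at height $\la$ gives
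\[
\nu\{|Nf|>\la\}\le\frac8\la\int_{|f|>\la}|f|\,d\nu+\frac4{\la^2}\int_{|f|\le\la}|f|^2\,d\nu .
\]
For $p<2$ one integrates this against $p\la^{p-1}d\la$, and the case $p>2$ follows by duality. Throughout the paper $C_p$ denotes this particular constant.

\section{The key theorem and its proof}\label{sec:key}

The following statement contains \cite[Theorem 3.1]{Wr}.

\begin{thm}\label{thm:key}
Let $L_1,\ldots,L_d$ be strongly commuting non-negative self-adjoint operators on $L^2(X,\nu)$ satisfying \eqref{CTR}. Then, for all $\sigma>0$ and $1<p<\infty$,
\[
\max_{r=1,\ldots,d}\|L_r^\sigma(L_1+\cdots+L_d)^{-\sigma}\|_{p\to p}\le C_p^{\lceil\sigma\rceil}.
\]
\end{thm}

It will be derived from an endpoint estimate for two operators.

\begin{pro}\label{pro:weak}
Let $T,S$ be strongly commuting non-negative self-adjoint operators on $L^2(X,\nu)$ satisfying \eqref{CTR}. Then $N=T(T+S)^{-1}$ satisfies \eqref{eq:weak}.
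\end{pro}

\begin{proof}
Fix $f\in L^1\cap L^2$ and $\la>0$. For $h>0$ put
\[
P=\tfrac12e^{-hT},\qquad Q=\tfrac12e^{-h^2}e^{-hS},\qquad N_h=(\tfrac12I-P)(I-P-Q)^{-1}.
\]
By \eqref{CTR} and the spectral theorem,
\begin{equation}\label{eq:PQ}
\|P\|_{q\to q}+\|Q\|_{q\to q}<1,\qquad q=1,2.
\end{equation}
We have $N_h=m_h(T,S)$, where
\[
m_h(a,b)=\frac{1-e^{-ha}}{(1-e^{-ha})+(1-e^{-hb-h^2})},\qquad a,b\ge0.
\]
These functions take values in $[0,1]$ and tend to $a/(a+b)$ at every point as $h\to0^+$. Hence $\|N_h\|_{2\to2}\le1$, and $N_hf\to Nf$ in $L^2$, so also almost everywhere along a sequence. By Fatou's lemma it suffices to prove, for fixed $h$, that
\begin{equation}\label{eq:claim}
\nu\{|N_hf|>2\la\}\le\frac2\la\|f\|_1 .
\end{equation}

Define $\Theta\colon\mathbb{C}\to\mathbb{C}$ by $\Theta(\rho\zeta)=(\rho-\la)_+\zeta$ for $\rho\ge0$, $|\zeta|=1$. This map is $1$-Lipschitz, since neither term on the right of
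\[
|\rho\zeta-\rho'\zeta'|^2=(\rho-\rho')^2+\rho\rho'|\zeta-\zeta'|^2
\]
increases when $\rho,\rho'$ are replaced by $(\rho-\la)_+,(\rho'-\la)_+$. Also $\Theta(0)=0$. So, by \eqref{eq:PQ}, the map $u\mapsto\Theta(f+Pu+Qu)$ is a strict contraction of the Banach space $L^1\cap L^2$ with norm $\|\cdot\|_1+\|\cdot\|_2$. Let $u$ be its fixed point, and set
\[
g=f+Pu+Qu-u,\qquad \Omega=\{u\ne0\}.
\]
Thus $u=\Theta(z)$ and $g=z-\Theta(z)$, with $z=f+Pu+Qu$. It follows that $|g|\le\la$, that $|g|=\la$ on $\Omega$, and that $|u|+|g|=|z|$. In particular,
\begin{equation}\label{eq:point}
|u|+|g|\le|f|+|Pu|+|Qu|.
\end{equation}

We integrate \eqref{eq:point} twice, each time using $\|Pu\|_1+\|Qu\|_1\le\|u\|_1<\infty$. Integration over $X$ gives $\|g\|_1\le\|f\|_1$, whence
\begin{equation}\label{eq:good}
\|g\|_2^2\le\la\|f\|_1.
\end{equation}
Integration over $\Omega$ gives
\[
\|u\|_1+\la\nu(\Omega)\le\|f\|_1+\|u\|_1-\int_{X\setminus\Omega}|Pu|\,d\nu,
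\]
that is,
\begin{equation}\label{eq:bad}
\la\nu(\Omega)+\int_{X\setminus\Omega}|Pu|\,d\nu\le\|f\|_1.
\end{equation}

Since $f=g+(I-P-Q)u$, we have $N_hf=N_hg+\frac12u-Pu$, and outside $\Omega$ this equals $N_hg-Pu$. Chebyshev's inequality now yields
\[
\nu\{|N_hf|>2\la\}\le\nu(\Omega)+\frac1\la\int_{X\setminus\Omega}|Pu|\,d\nu+\frac1{\la^2}\|g\|_2^2,
\]
and \eqref{eq:claim} follows from \eqref{eq:good} and \eqref{eq:bad}.
\end{proof}

\begin{remark}
Estimate \eqref{eq:bad} is what replaces locality or positivity. The operators $P$ and $Q$ create no mass. Hence the part of $Pu$ that leaves the support of $u$ has to be supplied by $f$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Fix $r$, and let $T=L_r$ and $S=\sum_{s\ne r}L_s$, with $S=0$ if $d=1$. Since $e^{-tS}=\prod_{s\ne r}e^{-tL_s}$, the pair $(T,\theta S)$ satisfies the assumptions of Proposition \ref{pro:weak} for every $\theta>0$. The operator $T(T+\theta S)^{-1}$ is a self-adjoint contraction on $L^2$, so \eqref{eq:marc} gives
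\begin{equation}\label{eq:theta}
\|T(T+\theta S)^{-1}\|_{p\to p}\le C_p,\qquad\theta>0.
\end{equation}
Write $N=T(T+S)^{-1}$. The operator to be estimated is $N^\sigma$, and \eqref{eq:theta} settles the case $\sigma=1$.

Let $0<\sigma<1$, and choose $c_\sigma$ so that $d\mu(t)=c_\sigma t^{\sigma-1}(1+t)^{-1}dt$ is a probability measure on $(0,\infty)$. By a change of scale, $x^\sigma=c_\sigma\int_0^\infty\frac{x}{x+t}\,t^{\sigma-1}dt$ for $x\ge0$. With $x=a/(a+b)$ this becomes
\[
\Big(\frac a{a+b}\Big)^\sigma=\int_0^\infty\frac{a}{a+\frac t{1+t}\,b}\,d\mu(t),\qquad a,b\ge0.
\]
Take $f\in L^p\cap L^2$ and $\varphi\in L^{p'}\cap L^2$. The spectral theorem, Fubini's theorem, and \eqref{eq:theta} show that
\[
|\langle N^\sigma f,\varphi\rangle|=\Big|\int_0^\infty\big\langle T\big(T+\tfrac t{1+t}S\big)^{-1}f,\varphi\big\rangle\,d\mu(t)\Big|\le C_p\|f\|_p\|\varphi\|_{p'}.
\]
Thus $\|N^\sigma\|_{p\to p}\le C_p$ for $0<\sigma\le1$. For general $\sigma$, write $N^\sigma=(N^{\sigma/n})^n$ with $n=\lceil\sigma\rceil$.
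\end{proof}

The passage to Riesz transforms is that of \cite[Corollary 3.3]{Wr}. Let $(X,\nu)$ be the product of $\sigma$-finite spaces $(X_r,\nu_r)$, $r=1,\ldots,d$. Let $L_r$ be a non-negative self-adjoint operator on $L^2(X_r,\nu_r)$ satisfying \eqref{CTR}. We let operators on $X_r$ act on functions on $X$ in the $r$-th variable. Then the $L_r$ commute strongly, and $L^p$ bounds, including \eqref{CTR}, carry over to $X$ by Fubini's theorem. A negative power of an operator is taken to be zero on its kernel.

\begin{cor}\label{cor:scheme}
Fix $r$, a positive integer $j$, and $1<p<\infty$. Suppose that $\delta_r^{\,j}=H_rL_r^{j/2}$ on $\Dom(L_r^{j/2})$, where $H_r$ is bounded on $L^2(X_r,\nu_r)$ and on $L^p(X_r,\nu_r)$. Then $\delta_r^{\,j}(L_1+\cdots+L_d)^{-j/2}$ extends to a bounded operator on $L^2$, and
\[
\|\delta_r^{\,j}(L_1+\cdots+L_d)^{-j/2}\|_{p\to p}\le C_p^{\lceil j/2\rceil}\|H_r\|_{L^p(X_r,\nu_r)\to L^p(X_r,\nu_r)}.
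\]
\end{cor}

\begin{proof}
On the dense domain of $(L_1+\cdots+L_d)^{-j/2}$, this operator is the composition of $H_r$ with the operator in Theorem \ref{thm:key} for $\sigma=j/2$.
\end{proof}

\section{Orthogonal expansions and products of discrete groups}\label{sec:app}

Theorem \ref{thm:key} can be used in place of \cite[Theorem 3.1]{Wr} throughout Sections 4 and 5 of that paper. We describe two cases in which $L_r$ may have a kernel. There \cite{Wr} needs an additional approximation argument, whereas Corollary \ref{cor:scheme} applies directly, with $j=1$.

For Hermite polynomial expansions, let $X_r=\mathbb{R}$, $d\nu_r=e^{-x^2}dx$, $L_r=-\partial^2+2x\partial$, and $\delta_r=\partial$. The Ornstein--Uhlenbeck semigroup satisfies \eqref{CTR}. The normalized Hermite polynomials $h_k$ obey $L_rh_k=2kh_k$ and $\partial h_k=\sqrt{2k}\,h_{k-1}$, with $h_{-1}=0$. Hence $\delta_r=H_rL_r^{1/2}$, where $H_rh_k=h_{k-1}$. By Muckenhoupt's theorem \cite{Muck}, this shift is bounded on $L^p(X_r,\nu_r)$ for $1<p<\infty$. Each Gaussian Riesz transform therefore has a dimension free $L^p$ bound.

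For discrete groups, let each $X_r$ be a group $G$ of polynomial growth with counting measure. Let $\kappa$ be a symmetric probability measure whose support is finite and generates $G$. Fix $g_0\in G$, and put
\[
L_rf(x)=f(x)-\sum_{y\in G}\kappa(y)f(xy),\qquad\delta_rf(x)=f(xg_0)-f(x).
\]
Since $I-L_r$ is a contraction on $\ell^1(G)$, condition \eqref{CTR} holds. The operator $H_r=\delta_rL_r^{-1/2}$ is bounded on $\ell^p(G)$ for $1<p<\infty$, by \cite[Theorem 2.4]{Alex}. The kernel of $L_r$ consists of the constants in $\ell^2(G)$, which $\delta_r$ annihilates, so $\delta_r=H_rL_r^{1/2}$. We recover the dimension free bound for the Riesz transforms on $G^d$ from \cite[Theorem 5.1]{Wr}, for finite and infinite $G$ at once.

\end{document}
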